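\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[A short proof of nondefectivity for equivariant bundles]
{A short proof of the Blomenhofer--Casarotti nondefectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomenhofer and Casarotti found a numerical condition under which general
fibers of an equivariant vector bundle on a reducible variety are linearly
independent. We give a short, self-contained proof, with a slightly weaker
numerical hypothesis. It rests on one lemma about an arbitrary linear
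subspace, proved by passing to a hyperplane. The same lemma also gives their
filling criterion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many dimension problems ask whether a sum of general subspaces, taken from
several prescribed families, is direct. For joins, the subspaces are tangent
spaces. For Fr\"oberg's conjecture and for fat points, they are graded pieces
of principal ideals.

Blomenhofer and Casarotti treat these problems together. Consider $k$
irreducible, $G$-stable families of subspaces of an irreducible $G$-module
$V$, whose members have dimensions $N_1\ge\dots\ge N_k$, and pick $\alpha_i$
general members of the $i$-th family. Their main theorem
\cite[Theorem~3.3]{BC25} says that the sum of all these subspaces is direct if
\begin{equation}\label{eq:BC}
  \alpha_1N_1+\dots+\alpha_iN_i+N_1(N_i-1)<\dim V
  \qquad\text{for } i=1,\dots,k.
\end{equation}
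The purpose of this note is to give a simpler proof.

\subsection{Techniques}
The proof in \cite{BC25} is an induction on $k$. It adds subspaces from one
family until their intersection with a test fiber stops growing. At that
moment the intersection is independent of the choices made in this family, but
it may still depend on the other families. The argument is therefore repeated
for each family in turn. This requires auxiliary spaces, the partial apices,
and a chain of $k$ dimension sequences with their stationarity points.

We allow the test space to be any subspace $F\subseteq V$, and we induct on
$\dim F$. Write $F=H\oplus\C f$. By induction, we may assume that a general
sum intersects $H$ trivially, even after one more subspace from \emph{any} of
the families is added. If the sum intersects $F$ nontrivially, it then contains
a unique vector of $f+H$. Replacing one summand changes this vector by an
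element of $H$ lying in such an enlarged sum, that is, by zero. So one fixed
nonzero vector lies in all general sums, and irreducibility forces these sums
to equal $V$. All families are treated at once. No partial apices or dimension
sequences occur, and the case $k=1$ is not needed as an input.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes the notation. The whole proof consists of
Lemma~\ref{lem:hyperplane} and Theorem~\ref{thm:main} in
Section~\ref{sec:hyperplane}. The remainder of that section and
Section~\ref{sec:applications} recover some further results of \cite{BC25}.

\subsection{Related work}
The case $k=1$ is due to Blomenhofer and Casarotti \cite{BC23}, who unified
arguments of \AA dlandsvik \cite{Adl88} for secant varieties and of Nenashev
\cite{Nen17} for forms of equal degree. For $k=1$, our
Lemma~\ref{lem:hyperplane} is essentially \cite[Theorem~3.4]{BC23}, where the
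test space is a general fiber of a second bundle.

Two devices in our proof come from this line of work: replacing general points
one at a time, and obtaining a submodule from a vector common to all general
sums. Both appear in \cite[Lemma~1]{Nen17} and again in \cite{BC23,BC25}.
Normalizing one coordinate and subtracting is familiar from Artin's proof of
the linear independence of characters \cite{Art44}. Our contribution is the
induction on the test space, which replaces both the rectangular and the
diagonal stationarity lemma of \cite{BC25}. As noted there, the diagonal lemma
alone gives only a weaker nondefectivity criterion. We know of no earlier proof
of the full criterion \eqref{eq:BC} other than the original one.

Among recent related results, Boij, Dannetun and Lundqvist \cite{BDL26} prove
new equal-degree cases of Fr\"oberg's conjecture by estimating the dimension of
an incidence variety. Jezernik and \v{S}penko \cite{JS26} use averaging to
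bound the number of translates of a subspace needed to span an irreducible
representation. We use neither result.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Throughout, $G$ is a group and $V$ is a finite-dimensional
irreducible $G$-module. Moreover, $X$ is a variety with irreducible components
$X_1,\dots,X_k$, and $G$ acts on each $X_i$ by automorphisms (see
Remark~\ref{rem:components}).

\begin{defi}
A \emph{$V$-embedded vector bundle} $E$ on $X$ of ranks $N_1,\dots,N_k$ is
given on each $X_i$ by a rank $N_i$ subbundle of $X_i\times V$. Thus its fibers
$E_x$ are subspaces of $V$, which locally have bases depending regularly on
$x$. It is \emph{$G$-equivariant} if $E_{gx}=gE_x$ for all $g$ and $x$.
\end{defi}

We fix such an equivariant bundle and number the components so that
$N_1\ge\dots\ge N_k$. Let $e_1,\dots,e_k$ be the unit vectors of $\N_0^k$. For
a \emph{type} $\alpha\in\N_0^k$, put
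\[
  |\alpha|=\sum_i\alpha_i,\qquad
  \alpha\cdot N=\sum_i\alpha_iN_i,\qquad
  X^\alpha=X_1^{\alpha_1}\times\dots\times X_k^{\alpha_k}.
\]
For $x=(x_1,\dots,x_r)\in X^\alpha$, put $L(x)=E_{x_1}+\dots+E_{x_r}$. A
statement holds for \emph{general} $x$ if it holds on a nonempty Zariski open
set. Since $X^\alpha$ is irreducible, finitely many such statements hold
simultaneously for general $x$.

The only other fact we need is that a matrix of regular functions attains its
maximal rank on an open set. It shows that $\dim L(x)$ is maximal for general
$x\in X^\alpha$. It also shows that, for a fixed subspace $F\subseteq V$, the
number
\[
  \dim (L(x)\cap F)=\dim L(x)+\dim F-\dim(L(x)+F)
\]
is constant for general $x\in X^\alpha$.

\begin{defi}
The bundle $E$ is \emph{$\alpha$-nondefective} if $\dim L(x)=\alpha\cdot N$ for
general $x\in X^\alpha$, and \emph{$\alpha$-defective} otherwise. It is
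\emph{$\alpha$-filling} if $L(x)=V$ for general $x\in X^\alpha$. A subspace
$F\subseteq V$ \emph{meets the type $\alpha$} if $L(x)\cap F\neq0$ for general
$x\in X^\alpha$.
\end{defi}

By the above, if $F$ does not meet the type $\alpha$, then $L(x)\cap F=0$ for
general $x\in X^\alpha$.

\begin{remark}\label{rem:components}
A connected algebraic group acting on $X$ preserves each component
automatically. In \cite{BC25} this property is used tacitly, when the apex is
asserted to be a $G$-module, and the theorem is false without it. For example,
let the signed permutation matrices act on $V=\C^3$, let $X$ be the union of
the three coordinate axes without the origin, and let $E_x=\C x$. Then
$\alpha=(2,0,0)$ satisfies \eqref{eq:BC}, but $E$ is $\alpha$-defective.
\end{remark}

\section{The hyperplane lemma}\label{sec:hyperplane}

\begin{lemma}[Hyperplane Lemma]\label{lem:hyperplane}
If a subspace $F\subseteq V$ meets the type $\beta$, then $E$ is
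$(\beta+\gamma)$-filling for some $\gamma\in\N_0^k$ with $|\gamma|<\dim F$.
\end{lemma}

\begin{proof}
We induct on $\dim F$, for all $\beta$ simultaneously. The zero space meets no
type, so we may write $F=H\oplus\C f$ with $f\ne0$. If $H$ meets one of the
types $\beta,\beta+e_1,\dots,\beta+e_k$, the induction hypothesis for $H$ gives
the claim. Assume that it meets none of them. We show that $E$ is
$\beta$-filling.

For $x$ in a nonempty open set $U\subseteq X^\beta$, we have $L(x)\cap F\neq0$
and $L(x)\cap H=0$. Hence $L(x)$ contains exactly one vector $v(x)\in f+H$, and
$v(x)\neq0$.

\smallskip
\textbf{Step 1:} \emph{$v$ is constant on a nonempty open set.}
Let $r=|\beta|$. For $x,x'\in X^\beta$, put
\begin{align*}
  x^{(t)}&=(x'_1,\dots,x'_t,\,x_{t+1},\dots,x_r) &&(0\le t\le r),\\
  z^{(t)}&=(x'_1,\dots,x'_t,\,x_t,\,x_{t+1},\dots,x_r) &&(1\le t\le r).
\end{align*}
Each formula defines a coordinate projection of $X^\beta\times X^\beta$, onto
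$X^\beta$ in the first case and onto some $X^{\beta+e_j}$ in the second. So for
general $(x,x')$, every $x^{(t)}$ lies in $U$ and every $L(z^{(t)})\cap H$ is
zero. Since $x^{(t-1)}$ and $x^{(t)}$ are both subsequences of $z^{(t)}$,
\[
  v(x^{(t)})-v(x^{(t-1)})\in L(z^{(t)})\cap H=0 .
\]
Thus $v(x)=v(x')$ on a nonempty open set of pairs $(x,x')$. Fixing the second
entry of one such pair proves Step~1.

\smallskip
\textbf{Step 2:} \emph{$E$ is $\beta$-filling.} Consider
\[
  A=\{w\in V\mid w\in L(x)\text{ for general }x\in X^\beta\},
\]
where the open set may depend on $w$. This is a subspace, because two nonempty
open sets intersect. It is $G$-stable, because $L(gx)=gL(x)$, and it is nonzero
by Step~1. Hence $A=V$. For general $x$, the space $L(x)$ therefore contains
each vector of a fixed basis of $V$.
\end{proof}

We now prove the main theorem of \cite{BC25}. The hypothesis below is that of
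\eqref{eq:BC}, relaxed by $N_i$ on the right-hand side.

\begin{theorem}\label{thm:main}
Let $V$ be an irreducible $G$-module and let $E$ be a $G$-equivariant
$V$-embedded vector bundle of ranks $N_1\ge\dots\ge N_k$, as in
Section~\ref{sec:prelim}. If $\alpha\in\N_0^k$ satisfies
\begin{equation}\label{eq:main}
  \alpha_1N_1+\dots+\alpha_iN_i+N_1(N_i-1)<\dim V+N_i
\end{equation}
for every $i$ with $\alpha_i>0$, then $E$ is $\alpha$-nondefective. In
particular, this holds under \eqref{eq:BC}.
\end{theorem}

\begin{proof}
Suppose that $E$ is $\alpha$-defective. Go from $0$ to $\alpha$ by adding unit
vectors, first all copies of $e_1$, then all copies of $e_2$, and so on. Some
step leads from a nondefective type $\beta$ to a defective type $\beta+e_i$.
Fix any $y\in X_i$. For general $x\in X^\beta$ we have
\[
  \dim L(x)=\beta\cdot N
  \qquad\text{and}\qquad
  \dim(L(x)+E_y)<\beta\cdot N+N_i,
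\]
the latter because the general dimension on $X^{\beta+e_i}$ is the maximal one.
So $E_y$ meets the type $\beta$. By Lemma~\ref{lem:hyperplane}, $E$ is
$(\beta+\gamma)$-filling for some $\gamma$ with $|\gamma|\le N_i-1$.

By the order of the steps, $\alpha_i>0$ and
$\beta\cdot N+N_i\le\alpha_1N_1+\dots+\alpha_iN_i$. Therefore
\[
  \dim V+N_i\le\beta\cdot N+N_i+\gamma\cdot N
  \le\alpha_1N_1+\dots+\alpha_iN_i+N_1(N_i-1),
\]
contrary to \eqref{eq:main}.
\end{proof}

\begin{remark}
The bound in Lemma~\ref{lem:hyperplane} is sharp. Let $\GL_a\times\GL_b$ act on
$V=\C^a\otimes\C^b$, and let $E_u=u\otimes\C^b$ for $u\in\C^a\setminus\{0\}$.
Take $F=M\otimes w$, where $M\subseteq\C^a$ has dimension $m\ge1$ and $w\ne0$.
A sum of $a-m+1$ general fibers intersects $F$ nontrivially, and exactly $m-1$
further fibers are needed to fill $V$.
\end{remark}

\subsection{Secant varieties}
The join of irreducible affine cones $Y_1,\dots,Y_r\subseteq V$ is the closure
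of $Y_1+\dots+Y_r$. By Terracini's lemma \cite{Ter11}, its dimension is that of
$T_{y_1}Y_1+\dots+T_{y_r}Y_r$ for general $y_j\in Y_j$. This gives the
following form of \cite[Corollary~3.4(1)]{BC25}.

\begin{cor}
Let $Y_1,\dots,Y_r\subseteq V$ be $G$-stable irreducible affine cones, not
necessarily distinct, of maximal dimension $m\geq 1$. If
$rm+(m-1)^2\le\dim V$, then their join has dimension
$\dim Y_1+\dots+\dim Y_r$.
\end{cor}

\begin{proof}
Condition \eqref{eq:main} is equivalent to
$\alpha_1N_1+\dots+\alpha_iN_i+(N_1-1)(N_i-1)\le\dim V$. It therefore holds for
$\alpha=(1,\dots,1)$ and the tangent bundle on the disjoint union of the smooth
loci of the $Y_j$.
\end{proof}

\subsection{Filling criterion}
The next statement is \cite[Theorem~3.5]{BC25}. It now needs no separate lemma.

\begin{theorem}
If $\alpha_i\ge N_1$ for all $i$ and
$\alpha\cdot N>\dim V+(N_1-1)(N_1+\dots+N_k)$, then $E$ is $\alpha$-filling.
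\end{theorem}

\begin{proof}
Put $\alpha'=\alpha-(N_1-1)(1,\dots,1)$. Then $\alpha'\cdot N>\dim V$, so $E$
is $\alpha'$-defective. The first paragraph of the proof of
Theorem~\ref{thm:main} does not use \eqref{eq:main}. Applied to $\alpha'$, it
shows that $E$ is $(\beta+\gamma)$-filling, where $\beta\le\alpha'$ entrywise
and $|\gamma|\le N_1-1$. Since $\beta+\gamma\le\alpha$ entrywise, $E$ is
$\alpha$-filling.
\end{proof}

\section{Applications}\label{sec:applications}

We indicate how the independence statements of
\cite[Theorems~4.1 and~4.2]{BC25} follow, using the bundles chosen there. Let
$S_d$ be the space of forms of degree $d$ in $n$ variables. We take $G=\GL_n$
and the irreducible module $V=S_D$.

\subsection{Fr\"oberg's conjecture}
The conjecture \cite{Fro85} predicts the Hilbert function of an ideal generated
by general forms. Let $1\le d_1<\dots<d_k\le D$. On $X_i=S_{d_i}\setminus\{0\}$,
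the fibers $E_f=fS_{D-d_i}$ form an equivariant bundle of rank
$N_i=\dim S_{D-d_i}$. Let $I$ be generated by $\alpha_i$ general forms of
degree $d_i$, for $i=1,\dots,k$. Then $I_D$ is the sum of the corresponding
fibers, so $\dim I_D=\alpha\cdot N$ whenever \eqref{eq:main} holds.

\subsection{Fat point schemes}
Restrict the same bundle to the $d_i$-th powers of nonzero linear forms, and
put $m_i=D-d_i+1$. Let $\ell_p$ be the linear form with coefficient vector
$p\ne0$. Under the apolar pairing, the annihilator of $\ell_p^{d_i}S_{m_i-1}$
consists of the forms of degree $D$ vanishing to order at least $m_i$ at $p$,
see \cite{EI95}. Hence, under \eqref{eq:main}, a general scheme with $\alpha_i$
points of multiplicity $m_i$, for $i=1,\dots,k$, imposes $\alpha\cdot N$
independent conditions on forms of degree $D$.

\end{document}
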